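\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\del}{\partial}
\newcommand*{\delbar}{\bar\partial}
\newcommand*{\m}{\mathfrak{m}}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\Teich}{\mathcal{T}}
\newcommand*{\T}{\hat{\mathcal{T}}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

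\title{\textbf{Higher Complex Structures and Harmonic Slices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof that the moduli space of higher complex structures of Fock and Thomas is a contractible complex manifold of dimension $(n^2-1)(g-1)$, and we identify its cotangent spaces.

We move every structure, smoothly in parameters, into a finite-dimensional slice transverse to the orbits. The resulting normal form has derivative zero along each orbit, so it is a complete invariant. This observation replaces the structure theory of higher diffeomorphisms in Nolte's proof.

Finally, the slices are holomorphic charts, in which the forgetful map is seen to be an affine bundle.
\end{abstract}

\section{Introduction and summary}

\subsection{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus $g\geq 2$. Its Teichm\"uller space $\Teich$ classifies marked complex structures, and it is also a component of the $\PSL_2(\R)$-character variety. Hitchin \cite{Hit} found similar components for $\PSL_n(\R)$. Looking for a geometry behind them, Fock and Thomas \cite{FT} replaced the Beltrami differential $\mu_2$ by a tuple $(\mu_2,\dots,\mu_n)$, called an \textbf{$n$-complex structure}, and the isotopies of $\Sigma$ by hamiltonian diffeomorphisms of $T^*\Sigma$, called \textbf{higher diffeomorphisms}.

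The basic result on the quotient $\T^n$ is Theorem 2 of \cite{FT}, which is the theorem on the global theory in Part I of Thomas's thesis \cite{Th}.

\begin{mainthm}[Global theory]
Let $n\geq 2$. With its quotient topology, $\T^n$ is a contractible complex manifold of dimension $(n^2-1)(g-1)$. At every point $\mu$ there is a canonical isomorphism
$$T^*_\mu\T^n\cong\bigoplus_{m=2}^n H^0(K^m),$$
where $K$ is the canonical bundle of the Riemann surface underlying $\mu$. For $n\geq 3$, forgetting $\mu_n$ defines a holomorphic submersion $\T^n\to\T^{n-1}$.
\end{mainthm}

The argument in \cite{FT,Th} is infinitesimal. Nolte \cite{No} pointed out that it does not yield a Hausdorff manifold, and that the proposed contraction does not respect the orbits; both points are recorded in the current arXiv version of \cite{FT}. The difficulty is that the action is neither free nor proper.

Nolte gave the only complete proof that we know. He decomposes the group which acts effectively as a semidirect product of $\Diff_0(\Sigma)$ and a filtered nilpotent group, determines the graded pieces, and endows the group with a Fr\'echet--Lie structure. He uses this structure theory to show that each orbit has a \emph{harmonic} representative, unique up to isotopy. He also sketches a variant which assumes a lower bound on $\dim\T^n$ instead. His paper goes on to further results which we do not reprove, notably on K\"ahler metrics and on the Hitchin component for $n=3$. The conjectural link to Hitchin components in Part II of \cite{Th} is not addressed here either.

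\subsection{Summary}

We prove the theorem without determining the effective group or any stabilizer. The argument has three steps.
\begin{enumerate}
\item The harmonic tuples $(\mu_2,\dots,\mu_n)$ with $\mu_2$ small form a slice $S$, and no non-zero vector is tangent both to $S$ and to an orbit.
\item Every structure $I$ lying over a small open set of $\Teich$ can be moved along its orbit to a point $R(I)$ of $S$, and $R(I)$ depends smoothly on $I$.
\item When $I$ moves in its orbit, $R(I)$ moves both in $S$ and in that orbit. So it does not move at all.
\end{enumerate}
Hence $S$ is a chart of $\T^n$. The variation formula behind step 3 also shows that the charts are holomorphically compatible, and rescaling the fibers of $T^*\Sigma$ retracts $\T^n$ onto $\Teich$.

Several ingredients are borrowed. The variation formula is due to Fock and Thomas. The description of the action by pullback of jets is Nolte's, and so is the inductive use of the Hodge decomposition in step 2. Slices of harmonic tensors go back to Ahlfors, Bers and Kuranishi \cite{Ku}. Differentiating along a path is the method of Moser \cite{Mo}, and Kydonakis, Reid and Thomas \cite{KRT} prove a related constancy statement for monodromies along paths of equivalent structures. Our contribution is to obtain the uniqueness of the normal form, and the holomorphic atlas, from steps 1 and 2 alone.

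Section \ref{sec2} states the classical facts that we use. Section \ref{sec3} sets up higher complex structures, with proofs, so that no result of \cite{FT,Th,No} is assumed. Section \ref{sec4} proves the theorem. The subsection with an asterisk is a complement.

\paragraph{Notations.}
Spaces of sections $\Gamma(\cdot)$ carry the $C^\infty$ topology. A family of sections or diffeomorphisms with finitely many parameters is \textbf{smooth} if it is jointly smooth in the parameter and the point. A smooth family of sections with complex parameters is \textbf{holomorphic} if its value at each point is holomorphic in them. A construction is smooth if it takes smooth families to smooth families. A smooth map between open sets of spaces of sections is continuous, because every convergent sequence in a Fr\'echet space has a subsequence of the form $c(1/j)$ with $c$ a smooth curve \cite[2.8 and 4.11]{KM}.

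\section{Complex structures on surfaces}\label{sec2}

In this section we collect what we need from Teichm\"uller theory and Hodge theory.

Let $X$ be a complex structure on $\Sigma$ inducing the orientation, with local coordinate $z$, canonical bundle $K$ and hyperbolic metric $\rho$. Every other such structure has its $(0,1)$-vectors spanned by $\delbar-\mu_2\del$, for a unique $\mu_2\in\Gamma(K^{-1}\otimes\bar K)$ with $|\mu_2|<1$. For $k\geq 2$, the space of \textbf{harmonic} differentials is
$$V_k=\{\rho^{1-k}\,\bar t \mid t\in H^0(K^k)\}\subset\Gamma(K^{1-k}\otimes\bar K).$$
By Hodge theory and the Riemann--Roch formula,
\begin{equation}\label{hodge}
\Gamma(K^{1-k}\otimes\bar K)=\delbar\,\Gamma(K^{1-k})\oplus V_k,\qquad \dim V_k=(2k-1)(g-1),
\end{equation}
and the pairing $\int_\Sigma t\nu$ identifies $H^0(K^k)$ with the dual of $V_k$.

Denote by $\Diff_0(\Sigma)$ the group of diffeomorphisms homotopic to the identity. The following is classical; see \cite{EE} for the principal bundle, \cite{FiTr,Tr} for its smoothness, and \cite{Hub} for the coordinates given by $V_2$.

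\begin{thm}[Teichm\"uller theory]\label{classical}
Every element of $\Diff_0(\Sigma)$ is smoothly isotopic to the identity. The complex structures inducing the orientation form a smooth principal $\Diff_0(\Sigma)$-bundle over $\Teich$, and $\Teich$ is diffeomorphic to $\R^{6g-6}$.

A small ball $B\subset V_2$ around $0$ is a local section: it maps diffeomorphically onto an open set $U\subset\Teich$, and for each $J$ with class in $U$ the unique $f_J\in\Diff_0(\Sigma)$ with $f_J^*J\in B$ depends smoothly on $J$.
\end{thm}

We also need \eqref{hodge} for the perturbed operator
$$L_k:\Gamma(K^{1-k})\to\Gamma(K^{1-k}\otimes\bar K),\qquad L_kv=\delbar v-\mu_2\,\del v+(k-1)(\del\mu_2)\,v.$$
This expression does not depend on the holomorphic coordinate.

\begin{lemma}\label{linear}
After shrinking $B$, the map
$$\Gamma(K^{1-k})\oplus V_k\to\Gamma(K^{1-k}\otimes\bar K),\qquad (v,\nu)\mapsto L_kv+\nu$$
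is bijective for all $\mu_2\in B$ and $2\leq k\leq n$. The preimage of a section depends smoothly on that section and on $\mu_2$.
\end{lemma}

\begin{proof}
Write $W^s$ for the $L^2$-Sobolev completions. Since $K^{1-k}$ has negative degree, $\delbar$ is injective on it. So for $\mu_2=0$ the map is an isomorphism $W^1\oplus V_k\to W^0$ by Hodge theory. This persists for small $\mu_2$ in the finite-dimensional space $V_2$. As $L_k$ is elliptic, the map is then an isomorphism $W^{s+1}\oplus V_k\to W^s$ for every $s\geq 0$. It is affine in $\mu_2$, so its inverse is smooth in $\mu_2$ for each of these operator norms. The Sobolev embedding concludes.
\end{proof}

\section{Higher complex structures}\label{sec3}

In this section we recall the structures and the group acting on them, and we compute the derivative of the action.

\subsection{Definition and basic properties}

Fix a reference structure $X$ and write covectors as $p\,dz+\bar p\,d\bar z$. The polynomial functions on a fiber of $T^*\Sigma$ form the ring $\C[p,\bar p]$. The linear ones are the complex tangent vectors, with $p=\del$ and $\bar p=\delbar$.

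\begin{definition}[Fock--Thomas]
An \textbf{$n$-complex structure} is a smooth family of ideals $I(z)\subset\C[p,\bar p]$, $z\in\Sigma$, of codimension $n$ and supported at the origin, with $I(z)+\overline{I(z)}=\langle p,\bar p\rangle$.
\end{definition}

The linear parts of the elements of $I(z)$ form a subspace of $T_z^\C\Sigma$. It is a proper subspace by Nakayama's lemma, since $n\geq2$, and together with its conjugate it spans. So it is the line of $(0,1)$-vectors of a complex structure $J(I)$. As in \cite{Th}, we only consider \textbf{compatible} structures, for which $J(I)$ induces the orientation. The line is then spanned by $\bar p-\mu_2p$ with $|\mu_2|<1$. Hence $p$ generates the maximal ideal of $\C[p,\bar p]/I(z)$, this algebra is $\C[p]/p^n$, and
$$I(z)=\langle p^n,F\rangle,\qquad F=Q(p)-\bar p,\qquad Q(p)=\mu_2p+\dots+\mu_np^{n-1}.$$
Conversely, such ideals satisfy the definition. As $p,\bar p$ transform like $\del,\delbar$, the set $\M$ of compatible structures is the open subset $|\mu_2|<1$ of
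$$E=\bigoplus_{k=2}^n\Gamma(K^{1-k}\otimes\bar K).$$
We write elements of $E$ either as tuples or as polynomials like $Q$.

Let $\m$ be the ideal of smooth complex functions on $T^*\Sigma$ vanishing on the zero-section $\Sigma$; all ideals of functions are understood locally along $\Sigma$. Taking Taylor expansions in the fibers, we identify $I$ with the ideal $\langle F\rangle+\m^n$. The \textbf{remainder} $[G]_I$ of a function $G$ is obtained by substituting $\bar p=Q(p)$ in its Taylor expansion and reducing modulo $p^n$. Thus $G-[G]_I\in I$, and $G\in I$ if and only if $[G]_I=0$.

\begin{lemma}\label{division}
Let $G\in\m$ have linear part $a\bar p+bp$ with $|b|<|a|$. Then $\langle G\rangle+\m^n$ is a compatible $n$-complex structure, and its $\mu_k$ are polynomials in $1/a$ and the Taylor coefficients of $G$.
\end{lemma}

\begin{proof}
The coefficient of $p^{k-1}$ in $G(p,Q(p))$ is $a\mu_k$ plus terms involving only the $\mu_j$ with $j<k$. So we can solve $[G]_I=0$ degree by degree, starting with $\mu_2=-b/a$. Then $G=uF$ modulo $\m^n$, and $u$ is invertible because it equals $-a$ on $\Sigma$.
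\end{proof}

\subsection{Higher diffeomorphisms}

\begin{definition}[Fock--Thomas]
The group $\Symp_0$ of \textbf{higher diffeomorphisms} consists of the hamiltonian diffeomorphisms of $T^*\Sigma$ which map $\Sigma$ onto itself.
\end{definition}

For $\varphi\in\Symp_0$, the restriction $f=\varphi|_\Sigma$ lies in $\Diff_0(\Sigma)$, as one sees by projecting a hamiltonian isotopy to $\Sigma$. Conversely, the cotangent lift $\hat f$ of any $f\in\Diff_0(\Sigma)$ lies in $\Symp_0$, since the lift of an isotopy is generated by Hamiltonians which are linear in the fibers.

With subscripts denoting partial derivatives, the Poisson bracket is
$$\{H,G\}=H_p\,\del G-G_p\,\del H+H_{\bar p}\,\delbar G-G_{\bar p}\,\delbar H.$$
For $H\in\m$, the vector field $\{H,\cdot\}$ is tangent to $\Sigma$, so it preserves $\m^n$. Along $\Sigma$ it equals the linear part of $H$. Since $\varphi$ preserves $\m$ and the bracket, the linear part of $F\circ\varphi$ is the pullback by $f$ of the linear part of $F$. By Lemma \ref{division}, the ideal
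$$\varphi^*I=\langle F\circ\varphi\rangle+\m^n$$
is therefore in $\M$, and $J(\varphi^*I)=f^*J(I)$.

The Taylor coefficients of $F\circ\varphi$ are complex-affine in the $\mu_k$ and their derivatives. So Lemma \ref{division} also shows that this action is smooth, and that a fixed $\varphi$ takes holomorphic families to holomorphic families. For the same reason, smooth and holomorphic families do not depend on the reference structure $X$.

The \textbf{moduli space} is $\T^n=\M/\Symp_0$. The assignment $I\mapsto J(I)$ induces a continuous map $\pi:\T^n\to\Teich$.

Denote by $\sigma_t$ the multiplication by $t>0$ in the fibers of $T^*\Sigma$. It multiplies the symplectic form by $t$ and preserves $\Sigma$, so it normalizes $\Symp_0$. The standard rescaling trick gives the only global fact that we need about the group.

\begin{lemma}\label{connected}
Every $\varphi\in\Symp_0$ is joined to the identity by a smooth path in $\Symp_0$.
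\end{lemma}

\begin{proof}
In cotangent coordinates near $\Sigma$, write $\varphi(x,\xi)=(\alpha(x,\xi),\beta(x,\xi))$, where $\beta(x,0)=0$. Then
$$\sigma_t^{-1}\varphi\,\sigma_t(x,\xi)=\big(\alpha(x,t\xi),\,t^{-1}\beta(x,t\xi)\big)$$
extends smoothly to $t=0$. The limit is the map induced by $d\varphi$ on the normal bundle of $\Sigma$. Since $\Sigma$ is Lagrangian and $\varphi$ is symplectic, this map is $\hat f$, where $f=\varphi|_\Sigma$. Now lift an isotopy from $f$ to the identity and concatenate the two paths smoothly.
\end{proof}

\subsection{Variation formula}

The remainder of a function in $\m$ has the form $h=\sum_{k=2}^nv_kp^{k-1}$ with $v_k\in\Gamma(K^{1-k})$. On such polynomials, define a \emph{complex-linear} operator with values in $E$ by
$$D_Ih=\{h,F\}\bmod p^n=\delbar h+h_p\,\del Q-Q_p\,\del h\mod p^n.$$
Reading off the lowest term shows that it is triangular:
\begin{equation}\label{triangular}
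h=v\,p^{k-1}+O(p^k)\quad\Longrightarrow\quad D_Ih=(L_kv)\,p^{k-1}+O(p^k).
\end{equation}

\begin{prop}[Variation formula]\label{variation}
Let $I_t$ be a smooth path in $\M$ with $I_0=I$, and let $\varphi_t$ be a smooth path in $\Symp_0$ with $\varphi_0=\id$. The velocity of $\varphi_t$ at $t=0$ is $\{H,\cdot\}$ for a real function $H\in\m$, and in $E$ we have
$$\frac{d}{dt}\Big|_{t=0}\varphi_t^*I_t=\frac{d}{dt}\Big|_{t=0}I_t+D_I[H]_I.$$
\end{prop}

\begin{proof}
The velocity is a symplectic vector field tangent to the Lagrangian $\Sigma$. Its contraction with the symplectic form is thus a closed 1-form whose pullback to $\Sigma$ is zero. As $T^*\Sigma$ retracts onto $\Sigma$, this form has a primitive vanishing on $\Sigma$, which gives $H$.

Let $Q_t$ and $\tilde Q_t$ be the polynomials of $I_t$ and $\varphi_t^*I_t$, and put $G_t=(Q_t-\bar p)\circ\varphi_t$. The Taylor expansion of $G_t$ satisfies $G_t(p,\tilde Q_t(p))=0$ modulo $p^n$. Differentiate at $t=0$, where $G_0=F$ and $F_{\bar p}=-1$:
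$$\dot{\tilde Q}=\dot Q+[\{H,F\}]_I.$$
Finally $\{I,F\}\subset I$, because $\{uF,F\}=\{u,F\}F$ and $\{\m^n,F\}\subset\m^n$. So we may replace $H$ by $[H]_I$ in the bracket.
\end{proof}

For any smooth path $\varphi_t$ in $\Symp_0$, put $I_t=\varphi_t^*I$. Applying the proposition to $I_{t+s}=(\varphi_t^{-1}\varphi_{t+s})^*I_t$, we get
\begin{equation}\label{orbit}
\dot I_t=D_{I_t}[H_t]_{I_t}\in\im D_{I_t}
\end{equation}
for some real $H_t\in\m$. If $\varphi_t$ is the flow of a Hamiltonian $H\in\m$, then $H_t=H$.

\section{Moduli space}\label{sec4}

In this section we carry out the three steps of the summary and deduce the theorem.

\subsection{Normal form}

Fix $X$, and take $B$ and $U$ as in Theorem \ref{classical} and Lemma \ref{linear}. The \textbf{slice} centered at $X$ is
$$S=B\times V_3\times\dots\times V_n\subset\M.$$
It is an open subset of the finite-dimensional complex vector space $V=V_2\oplus\dots\oplus V_n$. Denote by $\M_U$ the set of those $I\in\M$ for which the class of $J(I)$ lies in $U$. It is open, invariant under $\Symp_0$, and contains $S$.

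\begin{lemma}[Transversality]\label{transverse}
For $I\in S$ we have $V\cap\im D_I=0$.
\end{lemma}

\begin{proof}
Suppose that $D_Ih\in V$ with $h\neq0$, and let $v\,p^{k-1}$ be the lowest non-zero term of $h$. Then $L_kv\in V_k$ by \eqref{triangular}. Lemma \ref{linear} gives $v=0$, a contradiction.
\end{proof}

\begin{lemma}[Normal form]\label{normal}
For $I\in\M_U$ there is $\varphi_I\in\Symp_0$, depending smoothly on $I$, such that $R(I):=\varphi_I^*I$ lies in $S$. For $I\in S$ we have $\varphi_I=\id$.
\end{lemma}

The idea is to correct one coefficient at a time, by a flow along which that coefficient moves at constant speed.

\begin{proof}
Pulling back by the cotangent lift of $f_{J(I)}$, we obtain $\mu_2\in B$. We now treat $k=3,\dots,n$ in turn. By Lemma \ref{linear} there is a unique $v\in\Gamma(K^{1-k})$ with $\mu_k+L_kv\in V_k$. Put
$$w=\frac{p-\bar\mu_2\,\bar p}{1-|\mu_2|^2},\qquad H=\chi\cdot\big(v\,w^{k-1}+\bar v\,\bar w^{k-1}\big),$$
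where $\chi$ is a fixed real function on $T^*\Sigma$ with compact support, equal to $1$ near $\Sigma$. Since $w$ transforms like $p$, the function $H$ is globally defined. It is real and lies in $\m^{k-1}$. Let $\varphi_t$ be its flow and let $I_t$ be the pullback of the current structure by $\varphi_t$.

We have $[H]_{I_t}=O(p^{k-1})$, so by \eqref{triangular} and \eqref{orbit} the coefficients $\mu_2,\dots,\mu_{k-1}$ stay constant along $I_t$. Substituting $\bar p=\mu_2p+O(p^2)$ gives $w=p+O(p^2)$ and $\bar w=O(p^2)$. Hence, for all $t$,
$$[H]_{I_t}=v\,p^{k-1}+O(p^k),\qquad\text{and so}\qquad\dot\mu_k=L_kv.$$
At time $1$, the $k$-th coefficient is $\mu_k+L_kv\in V_k$.

Let $\varphi_I$ be the composition of the cotangent lift with these time-one maps. Each factor depends smoothly on $I$, by Theorem \ref{classical}, Lemma \ref{linear} and the smooth dependence of flows on parameters. For $I\in S$, we have $f_{J(I)}=\id$ and $v=0$ at every step.
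\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
The map $R:\M_U\to S$ is constant on the orbits of $\Symp_0$, and it takes holomorphic families to holomorphic families.
\end{prop}

\begin{proof}
Let $I\in\M_U$ and $\psi\in\Symp_0$. Choose a smooth path $\psi_t$ from $\id$ to $\psi$ by Lemma \ref{connected}, and put $I_t=\psi_t^*I$. The smooth path
$$R(I_t)=(\psi_t\circ\varphi_{I_t})^*I$$
lies in $S$, so its velocity is in $V$. By \eqref{orbit}, its velocity is also in $\im D_{R(I_t)}$. By Lemma \ref{transverse} the velocity is zero, and thus $R(\psi^*I)=R(I)$.

Now let $I_s$ be a holomorphic family in $\M_U$. We show that the smooth map $s\mapsto R(I_s)$ has complex-linear derivative at any given $s_0$. Pulling the whole family back by the fixed map $\varphi_{I_{s_0}}$ keeps it holomorphic and, by the first part, does not change $R(I_s)$. So we may assume that $I:=I_{s_0}$ lies in $S$, and then $\varphi_I=\id$. Let $\delta I$ and $\delta R$ be the derivatives of $I_s$ and $R(I_s)$ at $s_0$ in some real direction. Proposition \ref{variation} gives
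$$\delta R\in V,\qquad \delta I-\delta R\in\im D_I.$$
So $\delta R$ is the $V$-component of $\delta I$ in the direct sum $V\oplus\im D_I$. Both summands are complex subspaces, hence $\delta R$ depends complex-linearly on $\delta I$.
\end{proof}

\subsection{Global theory}

We can now prove the theorem of the introduction, with explicit charts.

\begin{thm}[Global theory]\label{main}
The maps $S\to\pi^{-1}(U)$, as $X$ varies, form a holomorphic atlas of $\T^n$. With this atlas:
\begin{enumerate}
\item $\T^n$ is a complex manifold of dimension $(n^2-1)(g-1)$, and holomorphic families in $\M$ give holomorphic maps to $\T^n$;
\item the cotangent space at any point over $X$ is canonically $\bigoplus_{m=2}^nH^0(K^m)$;
\item for $n\geq3$, the map $I\mapsto I+\m^{n-1}$ induces a holomorphic submersion $\T^n\to\T^{n-1}$;
\item $\T^n$ deformation retracts onto a copy of $\Teich$, so it is contractible.
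\end{enumerate}
\end{thm}

\begin{proof}
The map $R$ is smooth, hence continuous. It is constant on orbits, sends each structure into its own orbit, and is the identity on $S$. So it induces a continuous inverse to the map from $S$ to the open set $\pi^{-1}(U)=\M_U/\Symp_0$. If $S'$, $U'$, $R'$ belong to another center, the transition map is the restriction of $R'$ to $S\cap\M_{U'}$. It is holomorphic by Proposition \ref{key}.

\smallskip\noindent\emph{1. Manifold.} Two points with different images in $\Teich$ are separated by means of $\pi$, and two points with the same image lie in a common chart. So $\T^n$ is Hausdorff. It is second countable because countably many sets $U$ cover $\Teich$. By \eqref{hodge}, its dimension is
$$\dim V=\sum_{k=2}^n(2k-1)(g-1)=(n^2-1)(g-1).$$
The statement on families is Proposition \ref{key}.

\smallskip\noindent\emph{2. Cotangent space.} A point over the class of $X$ lies in the chart centered at $X$, where it has $\mu_2=0$. This chart identifies the tangent space with $V$. The dual of $V$ is $\bigoplus_{m=2}^nH^0(K^m)$, through the pairing $\sum_m\int_\Sigma t_m\,\delta\mu_m$. If $X$ is replaced by $f^*X$ with $f\in\Diff_0(\Sigma)$, the slice and the pairing are transported by $\hat f$, which acts trivially on $\T^n$. So the identification involves no choice.

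\smallskip\noindent\emph{3. Forgetful map.} The map $I\mapsto I+\m^{n-1}$ commutes with pullback, so it descends to the quotients. In the charts with the same $X$ and $B$, it is the projection which drops $\mu_n$.

\smallskip\noindent\emph{4. Contraction.} For $t>0$ we have $F\circ\sigma_t=Q(tp)-t\bar p$, so $\sigma_t^*$ acts on $\M$ by
\begin{equation}\label{scaling}
(\mu_2,\mu_3,\dots,\mu_n)\mapsto(\mu_2,\,t\mu_3,\,\dots,\,t^{n-2}\mu_n).
\end{equation}
Since $\sigma_t$ normalizes $\Symp_0$, this action descends to a map $r_t$ of $\T^n$. It preserves every slice, so $r_t$ is given by \eqref{scaling} in every chart. There it extends continuously to $t=0$, and the extensions agree on overlaps by uniqueness of limits. Thus $(r_t)_{0\leq t\leq1}$ is a deformation retraction onto the subset $Z$ defined in every chart by $\mu_3=\dots=\mu_n=0$. Over each $U$, the map $\pi:Z\to\Teich$ is the homeomorphism $B\to U$. Hence $Z$ is homeomorphic to $\Teich$, which is contractible.
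\end{proof}

\begin{Remark}
In \cite{No}, higher diffeomorphisms are generated by compactly supported Hamiltonians whose flows preserve $\Sigma$ at all times. This smaller group has the same orbits. Indeed, after cutting off the Hamiltonian of the cotangent lift, $\varphi_I$ agrees near $\Sigma$ with an element of it, and $R$ is constant on the orbits of the larger group. So the theorem holds for both conventions. The fact that $R$ is a complete invariant, applied with $\mu_2=0$, is Nolte's existence and uniqueness of harmonic representatives.
\hfill$\triangle$
\end{Remark}

\subsection{Fiber of the forgetful map*}

The scaling \eqref{scaling} also controls the transition maps. This gives a holomorphic description of the fibers of the forgetful map, about which Thomas asks in Part IV of \cite{Th}, and it recovers the diffeomorphism type found in \cite{No}.

\begin{coro}
For $n\geq3$, the map $\T^n\to\T^{n-1}$ is a holomorphic affine bundle, with fibers modeled on $H^0(K^n)^*$. For all $n\geq2$, the manifold $\T^n$ is diffeomorphic to $\R^{(n^2-1)(2g-2)}$.
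\end{coro}

\begin{proof}
Give $\mu_k$ the weight $k-2$. A transition map $\mu\mapsto\mu'$ is holomorphic, is defined for all values of $\mu_3,\dots,\mu_n$, and commutes with \eqref{scaling}. So the power series of $\mu'_k$ in $\mu_3,\dots,\mu_n$ contains only monomials of weight $k-2$. In particular $\mu'_k$ does not involve $\mu_n$ for $k<n$, and
$$\mu'_n=A(\mu_2)\,\mu_n+P(\mu_2,\dots,\mu_{n-1}),$$
with $A$ and $P$ holomorphic and $A(\mu_2)$ a linear isomorphism. These are the transition maps of an affine bundle. In the chart centered at the underlying Riemann surface, the fiber is $V_n\cong H^0(K^n)^*$.

A smooth affine bundle over a Euclidean space is trivial. The second statement follows by induction, starting from $\T^2=\Teich\cong\R^{6g-6}$.
\end{proof}

\end{document}
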